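\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hz}{\widehat 0}
\newcommand{\ho}{\widehat 1}
\newcommand{\PP}{\mathcal P}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\sk}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\title{Shellability and homology of proper division products}
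\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the proper division product of bounded posets, which in the case of chains is the poset of proper divisibility $P(a_1,\dots,a_n)$ of Bolognini, Macchia, Ventura and Welker. We prove that the product is (non-pure) shellable whenever all proper intervals of the factors and one factor of maximal length are shellable. We also prove that the homology of the product of any two bounded posets of length at least two has no gaps. This answers both questions of those authors, under weaker hypotheses than they proposed. Furthermore, we determine exactly when the product is sequentially Cohen--Macaulay, and we show that it preserves dual EL- and CL-shellability. For every $n$ we find the Betti numbers of $P(a_1,\dots,a_n)$ and the degrees in which they are non-zero.
\end{abstract}

\maketitle

\section{Introduction}

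In this paper we study a product of posets that originates in the proper divisibility of monomials. All posets are finite, and a poset is \emph{bounded} if it has a least element $\hz$ and a greatest element $\ho\neq\hz$. For elements of a bounded poset we write $p\prec q$ if either $p<q$ or $p=q=\hz$.

Let $P_1,\dots,P_n$ be bounded posets. Their \emph{proper division product} $P_1\times_p\cdots\times_pP_n$, introduced by Bolognini, Macchia, Ventura and Welker \cite{BMVW}, consists of $(\ho,\dots,\ho)$ and of all $x=(x_1,\dots,x_n)$ with $x_i\in P_i\setminus\{\ho\}$. It is ordered by
\[
x\le y \quad\Longleftrightarrow\quad x=y\ \text{ or }\ x_i\prec y_i\text{ for all }i.
\]
The product is commutative and associative, and a factor of length one can be omitted. If $P_i$ is the chain $0<1<\dots<a_i$, one obtains the \emph{poset of proper divisibility} $P(a_1,\dots,a_n)$.

For a bounded poset $P$, let $\Delta(P)$ be the complex of chains in $\overline P=P\setminus\{\hz,\ho\}$. We call $P$ shellable, vertex decomposable or sequentially Cohen--Macaulay if $\Delta(P)$ is. These notions are always meant in the non-pure sense of \cite{BW96,BW97,S96}. A \emph{proper interval} of $P$ is a closed interval different from $P$.

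The main theorem of \cite{BMVW} says that $P(a_1,\dots,a_n)$ is shellable, and \cite[Question 1.6]{BMVW} asks whether $P\times_pQ$ is shellable for all (pure) shellable $P$ and $Q$. Our first result gives a positive answer. Purity is not needed, and only one of the factors has to be shellable as a whole.

\begin{theorem}\label{T.shellable}
Let $P_1,\dots,P_n$ be bounded posets. Assume that all their proper intervals are shellable, and that at least one factor of maximal length is shellable. Then $\Delta(P_1\times_p\cdots\times_pP_n)$ is shellable. In particular, every proper division product of shellable posets is shellable.

The same holds with ``shellable'' replaced throughout by ``vertex decomposable''.
\end{theorem}

The proof in \cite{BMVW} shows that the order dual of $P(a_1,\dots,a_n)$ is CL-shellable. This statement extends as well.

\begin{theorem}\label{T.lex}
If the duals of $P_1,\dots,P_n$ are CL-shellable (respectively, EL-shellable), then so is the dual of $P_1\times_p\cdots\times_pP_n$.
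\end{theorem}

As in \cite{BW96}, labels are taken from a poset. For the dual of $P(a_1,\dots,a_n)$ we also give an EL-labeling by integers. Passing to duals is essential, because $P(4,4)$ is not CL-shellable \cite[Prop.~1.2]{BMVW}.

It is natural to ask for a converse of Theorem \ref{T.shellable}. The obvious one fails, since $P\times_pP$ can be shellable when $P$ is not (Example \ref{E.converse}). On the level of homology we obtain a necessary and sufficient condition. Fix a field $\Bbbk$. For a simplicial complex $\Delta$, let $\Delta\sk m$ be the subcomplex generated by the facets of dimension at least $m$.

\begin{theorem}\label{T.SCM}
Let $P_1,\dots,P_n$ be bounded posets. Then $P_1\times_p\cdots\times_pP_n$ is sequentially Cohen--Macaulay over $\Bbbk$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] all proper intervals of all factors are sequentially Cohen--Macaulay over $\Bbbk$;
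\item[(b)] for $0\le m\le\max_i\dim\Delta(P_i)$, the join $J_m$ of the complexes $\Delta(P_i)\sk m$ with $\dim\Delta(P_i)\ge m$ satisfies $\widetilde H_j(J_m;\Bbbk)=0$ for all $j<m$.
\end{enumerate}
\end{theorem}

If the factors are pure and exactly one has maximal length, then, given (a), condition (b) says that this factor is Cohen--Macaulay. In that case the homological versions of both hypotheses of Theorem \ref{T.shellable} are therefore necessary.

Apart from \cite{BMVW}, the closest earlier results concern other products. Bj\"orner and Welker \cite{BWe05} proved that Segre products of Cohen--Macaulay posets are Cohen--Macaulay, with a similar result for Rees products. Lexicographic shellability was studied for Rees products by Linusson, Shareshian and Wachs \cite{LSW12}, and for Segre powers by Li and Sundaram \cite{LS25}. Those products are defined through rank functions, whereas a proper division product is usually not pure even when its factors are.

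The second question of \cite{BMVW} concerns persistence of homology. By \cite[Prop.~1.4]{BMVW}, the degrees in which $\Delta(P(a,b))$ has non-zero homology form an initial segment of $\NN$, and \cite[Question 1.7]{BMVW} asks whether this remains true for products of two (pure) shellable posets. Factors of length one have to be excluded, since for them $P\times_pQ\cong Q$. No other hypothesis is needed.

\begin{theorem}\label{T.nojumps}
Let $P_1,\dots,P_n$ be arbitrary bounded posets of length at least $2$, where $n\ge2$, and let $A\ne0$ be an abelian group. Then there is an integer $t\ge0$ such that the non-reduced homology satisfies
\[
H_i(\Delta(P_1\times_p\cdots\times_pP_n);A)\neq0\quad\Longleftrightarrow\quad 0\le i\le t.
\]
\end{theorem}

For $P(a_1,\dots,a_n)$, the Betti numbers and the value of $t$ were found in \cite{BMVW} when $n=2$. We determine them for all $n$. We write $[n]=\{1,\dots,n\}$ and $u_I=\prod_{i\in I}u_i$.

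\begin{theorem}\label{T.homology}
\begin{enumerate}
\item[(i)] For $a_1,\dots,a_n\ge1$ and $r\ge1$, the rank of $\widetilde H_{r-1}(\Delta(P(a_1,\dots,a_n));\ZZ)$ is the coefficient of $u_1^{a_1-1}\cdots u_n^{a_n-1}$ in
\[
\sum_{[n]=I_0\supseteq I_1\supseteq\dots\supseteq I_r\neq\emptyset}\ \prod_{j=1}^r u_{I_j}\left(\frac{1-u_{I_j}}{\prod_{i\in I_{j-1}}(1-u_i)}-1\right).
\]
\item[(ii)] Let $n\ge2$ and $2\le a_1\le\dots\le a_n$, and set
\[
W=a_n+a_{n-1}+\frac{a_{n-2}}2+\frac{a_{n-3}}4+\dots+\frac{a_1}{2^{n-2}}.
\]
Then $H_i(\Delta(P(a_1,\dots,a_n));\ZZ)\ne0$ if and only if $0\le i\le\min\{a_{n-1}-2,\ (W-4)/3\}$.
\end{enumerate}
\end{theorem}

We do not obtain a necessary and sufficient condition for shellability itself, except in the case treated in Remark \ref{R.sharp}. Theorem \ref{T.SCM} suggests the following problem.

\begin{question}
Suppose that all proper intervals of the factors are shellable, and that the $m$-skeleton of $J_m$ is shellable for every $m$. Must the product be shellable?
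\end{question}

The paper is organized as follows. Section \ref{S.shell} contains the proofs of Theorems \ref{T.lex} and \ref{T.shellable}. In Section \ref{S.SCM} we compare the product with the joins $J_m$ and deduce Theorem \ref{T.SCM}. Theorem \ref{T.nojumps} is proved in Section \ref{S.nojumps} by constructing cycles directly. In Section \ref{S.chains} we prove Theorem \ref{T.homology} by analyzing falling chains.

\section{Shellability}\label{S.shell}

In this section we first construct a labeling of the product, and then use it as the base of an induction over the factors. We begin with some terminology.

We write $p\lessdot q$ if $q$ covers $p$, and we denote closed and open intervals by $[p,q]$ and $\oi pq$. The maximal length of a chain in $P$ is $\ell(P)$, and $\ell(p,q)=\ell([p,q])$. For any poset $S$, let $K(S)$ be the complex of all its chains, so that $\Delta(P)=K(\overline P)$. Facets of $\Delta(P)$ correspond to maximal chains of $P$.

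A vertex $v$ of a complex $\Delta$ is a \emph{shedding vertex} if no facet of its link $\lk v$ is a facet of the deletion $\Delta\setminus v$. The complex is \emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or has a shedding vertex whose link and deletion are vertex decomposable. It is \emph{sequentially acyclic} if $\widetilde H_j(\Delta\sk m;\Bbbk)=0$ for $j<m\le\dim\Delta$. It is \emph{sequentially Cohen--Macaulay}, SCM for short, if the links of all faces, including the empty one, are sequentially acyclic \cite[Def.~1.2]{BWW09}.

Let $\PP$ be one of the properties ``vertex decomposable'', ``shellable'' and ``SCM''. Each of them implies the next. We use the following standard facts.
\begin{itemize}
\item[(F1)] The property $\PP$ passes to links, and a join has $\PP$ if and only if both factors do \cite[Thm.~3.6, Props.~3.7, 3.8]{Wo11}, \cite[Cor.~3.3]{BWW09}.
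\item[(F2)] If $v$ is a shedding vertex and both $\lk v$ and $\Delta\setminus v$ have $\PP$, then $\Delta$ has $\PP$.
\item[(F3)] A complex is shellable if and only if its faces can be partitioned into Boolean intervals $[R_1,M_1],\dots,[R_s,M_s]$ such that the $M_j$ are facets and the union of the first $j$ intervals is a subcomplex for every $j$. We call such a list a \emph{shelling}. It can be chosen with $|M_1|\ge\dots\ge|M_s|$ \cite[Section 2]{BW96}.
\end{itemize}
For shellability, (F2) is \cite[Lemma 6]{Wa99}. For SCM complexes, note that $\Delta\sk m$ equals $(\Delta\setminus v)\sk m$ or arises from it by attaching a cone over $(\lk v)\sk{m-1}$, so $\Delta$ is sequentially acyclic. The same argument applies to every link in $\Delta$ that has $v$ as a vertex, and all other links are links in $\lk v$ or in $\Delta\setminus v$.

We say that a poset $S$ has $\PP$ if $K(S)$ does. By (F1) this agrees with our convention for bounded posets, and $\PP$ passes to intervals. An element $x\in S$ is \emph{dominated} by $x'$ if the two are incomparable and every other element comparable with $x$ is comparable with $x'$. A dominated element is clearly a shedding vertex of $K(S)$.

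Two auxiliary products describe the intervals of a proper division product. The \emph{strict product} $S\otimes T$ of two posets is the set $S\times T$, with $(s,t)<(s',t')$ if $s<s'$ and $t<t'$. For a bounded poset $Q$, we let $S\ltimes Q$ be the set $S\times(Q\setminus\{\ho\})$, with $(s,q)<(s',q')$ if $s<s'$ and $q\prec q'$. Iterated products $\ltimes$ are bracketed from the left.

From now on $\Pi=P_1\times_p\cdots\times_pP_n$, and $\supp x=\{i:x_i\ne\hz\}$ for $x\in\Pi$.

\begin{lemma}\label{L.intervals}
Let $x<y$ in $\Pi$.
\begin{enumerate}
\item[(i)] The interval $[\hz,y]$ is the proper division product of the $[\hz,y_i]$ with $i\in\supp y$, and $\ell(\hz,y)=\max_i\ell(\hz,y_i)$.
\item[(ii)] If $x\ne\hz$ and $\supp y\setminus\supp x=\{j_1,\dots,j_s\}$, then
\[
\oi xy\ \cong\ \Big(\bigotimes_{i\in\supp x}\oi{x_i}{y_i}\Big)\ltimes[\hz,y_{j_1}]\ltimes\cdots\ltimes[\hz,y_{j_s}].
\]
In particular, $x\lessdot y$ if and only if $x_i\lessdot y_i$ for some $i\in\supp x$.
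\end{enumerate}
\end{lemma}

\begin{proof}
Both descriptions restate the definition of the order. A chain $\hz<z<\dots<y$ is strictly increasing in every coordinate from $\supp z$. Conversely, a chain in $\oi{\hz}{y_i}$ gives a chain in $\oi{\hz}{y}$ if we put $\hz$ in the other coordinates. This proves the formula for the length.
\end{proof}

Our induction involves certain subposets of $\Pi$.

\begin{definition}
Let $y\in\Pi\setminus\{\hz\}$. A \emph{unit step} from $y$ is an element $z$ with $z_i\lessdot y_i$ for $i\in\supp y$ and $z_i=\hz$ otherwise. An induced subposet $\Sigma\subseteq\Pi$ is \emph{closed} if it contains $\ho$ and all unit steps from its elements.
\end{definition}

A closed subposet contains $\hz$, and a unit step from $y$ is covered by $y$. Moreover, every cover relation of a closed subposet $\Sigma$ is a cover relation of $\Pi$. Indeed, let $x<w<y$ with $x,y\in\Sigma$ and $w\in\Pi$. There is a unit step $z$ from $y$ with $z_i\ge w_i$ for all $i$, and then $z\in\Sigma$ and $x<z<y$.

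We read chains from the top downwards. A \emph{root} of $y$ is a saturated chain from $\ho$ to $y$. A \emph{dual CL-labeling} assigns an element of a poset of labels to every cover $y\gtrdot z$ together with a root of $y$. For all $x<y$ and every root of $y$, it must satisfy:
\begin{itemize}
\item[(L1)] exactly one maximal chain of $[x,y]$ is \emph{rising}, that is, has strictly increasing labels;
\item[(L2)] if this chain begins with $y\gtrdot z$, then the label of $y\gtrdot z$ is strictly smaller than the label of every other cover $y\gtrdot z'$ in $[x,y]$.
\end{itemize}
Given (L1), condition (L2) is equivalent to the usual lexicographic condition \cite[Section 5]{BW96}. A \emph{dual EL-labeling} is one in which the labels do not depend on the roots. The case $\Sigma=\Pi$ of the next result is Theorem \ref{T.lex}.

\begin{proposition}\label{P.lex}
If all $P_i$ have dual CL-labelings (respectively, dual EL-labelings), then so does every closed subposet $\Sigma$ of $\Pi$.
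\end{proposition}

\begin{proof}
We use tuples of labels, as is done for Segre products in \cite{BWe05,LS25}, and give priority to unit steps, as the atom ordering of \cite{BMVW} does.

First replace the label $\lambda$ of each cover $p\gtrdot p'$ of $P_i$ by $(\lambda,\ell(\hz,p))$, and order these pairs lexicographically. This preserves the rising chains and (L2), and now the labels along a chain are distinct. Add a largest label $\infty$. For $p'<p$ in $P_i$ and a given root of $p$, let $\gamma_i(p,p')$ be the rising chain from $p$ to $p'$, and let $\mu_i(p,p')$ be its first label. Let $\gamma_i(\hz,\hz)$ be the trivial chain and $\mu_i(\hz,\hz)=\infty$.

A root $\ho=y^0\gtrdot\dots\gtrdot y^k=y$ in $\Sigma$ induces a root of $y_i$: concatenate the chains $\gamma_i(y_i^{j-1},y_i^j)$, computing each with the root obtained so far. Using these roots, we label $y\gtrdot z$ by
\[
\big((\mu_1(y_1,z_1),\dots,\mu_n(y_n,z_n)),\ \varepsilon\big),
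\]
where $\varepsilon=0$ if $z$ is a unit step from $y$, and $\varepsilon=1$ otherwise. For distinct labels we declare $(\mu,\varepsilon)<(\mu',\varepsilon')$ if $\varepsilon=0$ and $\mu\le\mu'$ componentwise. This is a partial order. If the given labels do not depend on roots, neither do the new ones.

Fix $x<y$ in $\Sigma$ and a root of $y$. Let $g^j_i$ be the element reached after $j$ steps along $\gamma_i(y_i,x_i)$, or $x_i$ if this chain has fewer steps. If $g^j>x$, then $g^{j+1}$ is a unit step from $g^j$. If moreover $g^j$ does not cover $x$, then $g^{j+1}>x$ by Lemma \ref{L.intervals}. Hence there is exactly one $k$ for which
\begin{equation}\label{Eq.rising}
y=g^0\gtrdot g^1\gtrdot\dots\gtrdot g^{k-1}\gtrdot x,
\end{equation}
and this chain lies in $\Sigma$.

A maximal chain $y=z^0\gtrdot\dots\gtrdot z^h=x$ is rising if and only if its first $h-1$ steps are unit steps and, for every $i$, the values of $\mu_i$ along it weakly increase. Assume the first condition. Then these values are the first $h$ labels, padded with $\infty$, of the saturated chain obtained from $z_i^0,\dots,z_i^{h-1}$ by appending $\gamma_i(z_i^{h-1},x_i)$ and omitting repetitions. They weakly increase exactly when that chain is rising, that is, equal to $\gamma_i(y_i,x_i)$. So \eqref{Eq.rising} is the unique rising chain, which proves (L1).

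For (L2), let $x<z\lessdot y$ and $z\neq g^1$. For $i\in\supp y$, the first step of $\gamma_i(y_i,z_i)$ lies in $[x_i,y_i]$. Hence $\mu_i(y_i,g_i^1)\le\mu_i(y_i,z_i)$, with equality only if that step leads to $g_i^1$. If equality holds for all $i$, then $z$ is not a unit step, because $z\ne g^1$. In either case the label of $y\gtrdot g^1$ is strictly smaller than that of $y\gtrdot z$.
\end{proof}

A subposet $Q'$ of a bounded poset $Q$ is \emph{saturated} if it contains $\hz$ and $\ho$ and its cover relations are cover relations of $Q$. Examples are the maximal chains and the subposets $Q_q=[\hz,q]\cup[q,\ho]$. If $\Sigma\subseteq\Pi$ is closed and $Q'\subseteq P_i$ is saturated, then
\[
\Sigma[Q']=\{x\in\Sigma:x_i\in Q'\}
\]
is closed in the product in which $P_i$ is replaced by $Q'$. By Lemma \ref{L.intervals}, its cover relations are cover relations of $\Pi$. So its maximal chains are maximal in $\Sigma$.

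\begin{lemma}\label{L.lift}
Let $\Sigma\subseteq\Pi$ be closed and let $Q=P_n$.
\begin{enumerate}
\item[(i)] Let $Q$ be shellable. Assume that, for every maximal chain $G$ of $Q$, all proper intervals of $\Sigma[G]$ are shellable, and that $\Sigma[G]$ is shellable if $\ell(G)=\ell(Q)$. Then $\Sigma$ is shellable.
\item[(ii)] Let $q$ be a shedding vertex of $\Delta(Q)$. Then $Q\setminus\{q\}$ is saturated and has length $\ell(Q)$. If $\Sigma[Q\setminus\{q\}]$ and the links in $\Delta(\Sigma)$ of all vertices $x$ with $x_n=q$ are vertex decomposable, then so is $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\sigma\in\Delta(\Sigma)$, put $\pi(\sigma)=\{x_n:x\in\sigma\}\setminus\{\hz\}$. This is a face of $\Delta(Q)$, and each of its vertices comes from exactly one vertex of $\sigma$. Take a shelling $[R_1,G_1],\dots,[R_s,G_s]$ of $\Delta(Q)$ with $G_1$ of maximal size. Then $R_1=\emptyset$, and $R_j\ne\emptyset$ for $j\ge2$. The sets
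\[
D_j=\{\sigma\in\Delta(\Sigma):R_j\subseteq\pi(\sigma)\subseteq G_j\}
\]
partition $\Delta(\Sigma)$, and every $D_1\cup\dots\cup D_j$ is a subcomplex. We start with a shelling of $D_1=\Delta(\Sigma[G_1])$.

Let $j\ge2$ and fix $q\in R_j$. Every face in $D_j$ contains exactly one vertex $x$ with $x_n=q$. The link of such an $x$ in $\Delta(\Sigma[G_j])$ is the join of the complexes of two proper intervals, so it is shellable. Adding $x$ to the intervals of a shelling of this link gives an ordered partition of the faces of $\Delta(\Sigma[G_j])$ that contain $x$ into intervals $[R,M]$. Here each $M$ is a facet of $\Delta(\Sigma)$. The set $[R,M]\cap D_j$ is either empty or the interval
\[
\big[R\cup\{y\in M:y_n\in R_j\},\ M\big].
\]
List the non-empty ones by $j$, then by $x$ in any order, and then in the order of the shelling of the link. A subset of a face $\sigma\in D_j$ lies in an earlier $D_{j'}$, or else lies in $D_j$ and contains the same $x$. Thus it never occurs in a later interval than $\sigma$, and (F3) applies.

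(ii) Since $q$ is a shedding vertex, no open interval of $Q$ equals $\{q\}$, and deleting $q$ does not lower the dimension of $\Delta(Q)$. This gives the first assertion.

The vertices $x$ with $x_n=q$ form an antichain, so deleting some of them does not change the links of the others. Let $w<x<y$ in $\Sigma$ with $x_n=q$. As $Q\setminus\{q\}$ is saturated, there is $z_n\ne q$ with $w_n<z_n\lessdot y_n$. Complete it to a unit step $z$ from $y$ with $z_i\ge x_i$ for $i<n$. Then $z\in\Sigma[Q\setminus\{q\}]$ and $w<z<y$. Hence, if these vertices $x$ are deleted one at a time, each is a shedding vertex when it is deleted. Now apply (F2).
\end{proof}

\begin{proposition}\label{P.closed}
Let $\PP$ be shellability or vertex decomposability. If all $P_i$ have $\PP$, then every closed subposet $\Sigma$ of $\Pi$ has $\PP$. Moreover, strict products preserve $\PP$.
\end{proposition}

\begin{proof}
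We use induction on $\sum_i|P_i|$. If all factors are chains, then $\Sigma$ has a dual EL-labeling by Proposition \ref{P.lex}, and so it is vertex decomposable by \cite[Thm.~11.6]{BW97}. Otherwise we may assume that $Q=P_n$ is not a chain. For shellability, Lemma \ref{L.lift}(i) and the induction hypothesis give the claim.

For vertex decomposability, choose a shedding vertex $q$ of $\Delta(Q)$ with vertex decomposable link and deletion. The posets $Q\setminus\{q\}$ and $Q_q$ are saturated and vertex decomposable. Both are smaller than $Q$, since a shedding vertex is not a cone point. By induction, $\Sigma[Q\setminus\{q\}]$ and $\Sigma[Q_q]$ are vertex decomposable. A vertex $x$ with $x_n=q$ has the same link in $\Delta(\Sigma)$ as in $\Delta(\Sigma[Q_q])$, so Lemma \ref{L.lift}(ii) applies.

Finally, let $S$ and $T$ have $\PP$. Form $P$ from $S$ by adding elements $\hz<s_0$ below $S$ and $\ho$ above $S$, and form $Q$ from $T$ in the same way, with atom $t_0$. Then $P$ and $Q$ have $\PP$, and $S\otimes T$ is the open interval $\oi{(s_0,t_0)}{\ho}$ of $P\times_pQ$.
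\end{proof}

The next lemma makes no assumption on $\Delta(Q)$ itself. This is what allows non-shellable factors in Theorem \ref{T.shellable}.

\begin{lemma}\label{L.half}
Let $\PP$ be any of the three properties, and assume that strict products preserve $\PP$. If $S$ and all proper intervals of $Q$ have $\PP$, then $S\ltimes Q$ has $\PP$.
\end{lemma}

\begin{proof}
Of the intervals of $Q$ we only need that $[q,\ho]$ has $\PP$ for $q\ne\hz$, and we prove this version by induction on $|Q|$. If $|Q|=2$, then $S\ltimes Q\cong S$. Otherwise let $q$ be an atom of $Q$. The elements $(s,q)$ form an antichain, and $(s,q)$ is dominated by $(s,\hz)$. The link of $(s,q)$ is isomorphic to
\[
K(S_{<s})*K\big(S_{>s}\otimes\oi q\ho\big),
\]
which has $\PP$. Deleting all these elements leaves $S\ltimes(Q\setminus\{q\})$, which has $\PP$ by induction. We conclude by (F2).
\end{proof}

Lemma \ref{L.intervals}, Proposition \ref{P.closed} and Lemma \ref{L.half} together give the following.

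\begin{corollary}\label{C.local}
Let $\PP$ be shellability or vertex decomposability. If all proper intervals of all $P_i$ have $\PP$, then all proper intervals of $\Pi$ have $\PP$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T.shellable}]
Let $\PP$ be shellability or vertex decomposability. We start with a factor of maximal length that has $\PP$ and multiply by the others one at a time, which does not change the length. So it suffices to treat $\Pi=P\times_pQ$, where $Q$ and all proper intervals of $P$ have $\PP$, and $\ell(P)\le\ell(Q)$.

We may assume that $Q$ is a chain. For shellability this follows from Lemma \ref{L.lift}(i) and Corollary \ref{C.local}. For vertex decomposability it follows from Lemma \ref{L.lift}(ii) and Corollary \ref{C.local}, by induction on $|Q|$.

So let $Q=\{0<1<\dots<b\}$ with $b\ge\ell(P)$. Put $c(\hz)=0$ and $c(p)=b-\ell(p,\ho)$ for $p\neq\hz$. The function $c$ is strictly increasing, and $1\le c(p)\le b-1$ for $p\in\overline P$. Hence
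\[
\Sigma=\{(p,j)\in\Pi:j\ge c(p)\}
\]
is closed. For $(p,j)\in\Sigma$ with $p\in\overline P$, let $U(p,j)$ be the set of elements of $\overline\Sigma$ strictly above $(p,j)$. It is an open interval of $\Sigma[P_p]$, and $P_p=[\hz,p]\cup[p,\ho]$ has $\PP$ by (F1). By Proposition \ref{P.closed}, $U(p,j)$ has $\PP$.

We first show that $\Sigma$ has $\PP$. Delete the elements $(p,j)$ with $p\neq\hz$ from $\overline\Sigma$, letting $p$ run upwards through a linear extension of $\overline P$. When $(p,j)$ is deleted, the remaining elements below it form the chain $\{(\hz,j'):0<j'<j\}$, and those above it form $U(p,j)$. So its link has $\PP$, and it is dominated by $(\hz,j)$. At the end a chain is left, and (F2) gives the claim.

Now delete the elements $(p,j)$ with $j<c(p)$ from $\overline\Pi$, letting $p$ run downwards through the linear extension. When $(p,j)$ is deleted, the whole open interval $\oi{\hz}{(p,j)}$ of $\Pi$ is still present, and it has $\PP$ by Corollary \ref{C.local}. The remaining elements $(p',j')$ with $p'>p$ lie in $\Sigma$, so they satisfy $j'\ge c(p')>c(p)>j$. Thus the remaining elements above $(p,j)$ form exactly $U(p,c(p))$. It follows that the link of $(p,j)$ has $\PP$, and that $(p,j)$ is dominated by $(p,c(p))$. At the end $\overline\Sigma$ is left, so $\Pi$ has $\PP$ by (F2).
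\end{proof}

\begin{remark}\label{R.sharp}
Let $P$ be pure and let $Q$ be a chain with $\ell(Q)\ge\ell(P)$. Then $P\times_pQ$ is shellable if and only if all proper intervals of $P$ are. Indeed, for $p\in\overline P$ the interval $[\hz,p]$ is isomorphic to an interval of the product. Moreover, the facets of maximal dimension of $K(\oi{(p,c(p))}{\ho})$ generate a copy of $K(\oi p\ho)$, so (F3) applies.
\end{remark}

\section{Sequential Cohen--Macaulayness}\label{S.SCM}

In this section we prove Theorem \ref{T.SCM}. Homology is taken over $\Bbbk$. We use that a bounded poset is SCM if and only if all its open intervals are sequentially acyclic \cite[Cor.~3.5]{BWW09}.

The \emph{degree} $\deg\sigma$ of a face of a complex $\Delta$ is the largest cardinality of a face containing it. The $k$th \emph{layer} of $\Delta$ is the subquotient of the augmented chain complex spanned by the faces of degree $k$. It is the chain complex of the pair $(\Delta\sk{k-1},\Delta\sk k)$; compare \cite[Section III.2]{S96}. We grade it by the cardinality of the faces. The long exact sequences of these pairs show that $\Delta$ is sequentially acyclic if and only if, for every $k$, the $k$th layer has homology only in cardinality $k$.

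We first need a linear substitute for a shelling. A \emph{$k$-cube} $V$ is a family of finite-dimensional vector spaces $V_U$, for $U\subseteq[k]$, with compatible linear maps $V_U\to V_{U'}$ for $U'\subseteq U$. For $R\subseteq U$, let $V[R,U]$ be the complex $\bigoplus_{R\subseteq X\subseteq U}V_X$, graded by $|X|$. Its differential is the sum of the maps $V_X\to V_{X\setminus j}$ for $j\in X\setminus R$, with signs $(-1)^{|\{h\in X:h<j\}|}$. For $j\in U\setminus R$ there is an exact sequence
\begin{equation}\label{Eq.ses}
0\to V[R,U\setminus j]\to V[R,U]\to V[R\cup j,U]\to0.
\end{equation}
We call $V$ \emph{regular} if every $V[R,U]$ has homology only in cardinality $|U|$. By \eqref{Eq.ses} and descending induction on $|U|$, it suffices to check this for $U=[k]$. For $A\subseteq[k]$, let $E^A$ be the cube with $E^A_U=\Bbbk$ if $U\supseteq A$ and $E^A_U=0$ otherwise, and with identity maps between the non-zero spaces.

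The following lemma is a linear algebra version of the fact that a balanced Cohen--Macaulay face ring is free over its colored parameters \cite[Section III.4]{S96}.

\begin{lemma}\label{L.cube}
Every regular cube has a filtration by subcubes whose quotients are of the form $E^A$.
\end{lemma}

\begin{proof}
Let $V\ne0$ be regular. Choose $A$ minimal with $V_A\ne0$, and a non-zero linear form on $V_A$. The compositions $V_U\to V_A\to\Bbbk$ define a morphism $\varphi:V\to E^A$.

Let $Z[R,U]\subseteq V_U$ be the space of top cycles of $V[R,U]$. By regularity and \eqref{Eq.ses}, the structure map $Z[R\cup j,U]\to Z[R,U\setminus j]$ is onto. If $R\cup A=U$, we remove the elements of $U\setminus A$ one by one and find that
\[
Z[R,U]\longrightarrow Z[R\cap A,A]=V_A
\]
is onto. The equality holds by the minimality of $A$. Taking $R=U$ shows that $\varphi$ is surjective.

The complex $E^A[R,U]$ is acyclic unless $R\cup A=U$, in which case it is $\Bbbk$, placed in cardinality $|U|$. Thus $\varphi$ induces a surjection in homology for all $R\subseteq U$. By the long exact sequence, $\ker\varphi$ is regular. We conclude by induction on $\sum_U\dim V_U$.
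\end{proof}

\begin{proposition}\label{P.strict}
If $S$ and $T$ are SCM, then so is $S\otimes T$.
\end{proposition}

\begin{proof}
Adjoin new elements $\hz,\ho$ to each of $S$, $T$ and $S\otimes T$. Every open interval of the last poset is a strict product of open intervals of the first two. So it suffices to prove that $K(S\otimes T)$ is sequentially acyclic.

For a chain $\sigma=\{s_1<\dots<s_r\}$ in $S$, put $s_0=\hz$ and $s_{r+1}=\ho$. Then
\begin{equation}\label{Eq.degree}
\deg\sigma=\sum_{h=1}^{r+1}\ell(s_{h-1},s_h)-1.
\end{equation}
We call $\sum_{h\le j}\ell(s_{h-1},s_h)$ the \emph{position} of $s_j$ in $\sigma$. It is the place that $s_j$ occupies in any chain of cardinality $\deg\sigma$ containing $\sigma$. Hence positions do not change on passing to a subchain of the same degree.

Define an $a$-cube $V^{S,a}$ as follows. The space $V^{S,a}_U$ has as a basis the chains of degree $a$ whose set of positions is $U$. The map to $V^{S,a}_{U'}$ deletes the elements with positions outside $U'$, and gives $0$ if this raises the degree.

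This cube is regular. Indeed, $V^{S,a}[R,[a]]$ splits into a direct sum according to the subchain $\rho$ that occupies the positions in $R$. The complex spanned by all chains $\sigma\supseteq\rho$ of degree $a$ splits according to the positions of $\rho$ in $\sigma$, so it contains the part belonging to $\rho$ as a direct summand. Up to signs and a shift by $|\rho|$, this larger complex is the $(a-|\rho|)$th layer of $\lk\rho$. As $S$ is SCM, it has homology only in cardinality $a$.

A face of $K(S\otimes T)$ is a pair $(\sigma,\tau)$ of chains of equal cardinality. If $\deg\sigma=a$ and $\deg\tau=b$, their positions form a chain $\omega$ in $[a]\otimes[b]$. The length of an interval in a strict product is the minimum of the two lengths. By \eqref{Eq.degree}, the degree of $(\sigma,\tau)$ therefore equals the degree of $\omega$ in $K([a]\otimes[b])$.

Filter the $k$th layer of $K(S\otimes T)$ by $\deg\sigma+\deg\tau$. The associated graded complex is the direct sum, over all $a$ and $b$, of the complexes $N(V^{S,a},V^{T,b})$, where
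\[
N(V,V')=\bigoplus_{\omega\in K([a]\otimes[b]),\ \deg\omega=k}V_{\omega_1}\otimes_\Bbbk V'_{\omega_2}.
\]
Here $\omega_1,\omega_2$ are the projections of $\omega$, and the differential is the alternating sum of the maps induced by those deletions from $\omega$ that preserve its degree. We show that this complex has homology only in cardinality $k$.

The functor $N$ is exact in each argument. By Lemma \ref{L.cube} we may therefore take $V=E^A$ and $V'=E^B$. Then $N(V,V')$ has as a basis the faces $\omega$ of degree $k$ with $\omega_1\supseteq A$ and $\omega_2\supseteq B$. By Proposition \ref{P.closed} and (F3), the complex $K([a]\otimes[b])$ has a shelling with facets of weakly decreasing size. Its intervals $[R,M]$ with $|M|=k$ partition the faces of degree $k$. Each of them meets our basis in the empty set or in an interval $[R',M]$. So the shelling filters $N(V,V')$ with quotients that are chain complexes of such intervals. These are acyclic if $R'\ne M$, and are concentrated in cardinality $k$ otherwise.
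\end{proof}

Thus Lemma \ref{L.half} holds for SCM posets. We can now compare $\Delta(\Pi)$ with the joins $J_m$, by an argument in the spirit of Quillen's fiber lemma \cite{Q78}. Note that $\dim\Delta(\Pi)=\max_i\dim\Delta(P_i)$.

\begin{proposition}\label{P.join}
Assume that all proper intervals of all $P_i$ are SCM, and let $0\le m\le\dim\Delta(\Pi)$. Then
\[
\widetilde H_j(\Delta(\Pi)\sk m)\cong\widetilde H_j(J_m)\qquad\text{for all }j<m.
\]
\end{proposition}

\begin{proof}
Both complexes are non-empty, so we may assume $m\ge1$. Write a face of $J_m$ as $\tau=(\tau_1,\dots,\tau_n)$, where $\tau_i$ is empty or belongs to $\Delta(P_i)\sk m$. If $\tau_i\ne\emptyset$, let $S_i$ be the set of elements of $\overline{P_i}$ that are comparable with all elements of $\tau_i$. Set
\[
X_\tau=\{x\in\overline\Pi:x_i\in S_i\text{ whenever }\tau_i\ne\emptyset\},\qquad C_\tau=K(X_\tau)\sk m.
\]
Then $C_\emptyset=\Delta(\Pi)\sk m$, and $C_\tau\subseteq C_{\tau'}$ for $\tau'\subseteq\tau$.

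\smallskip
\noindent{\sf Claim 1:} If $\tau\neq\emptyset$, then $C_\tau$ is non-empty and $\widetilde H_j(C_\tau)=0$ for $j<m$.

Each $K(S_i)$ is the join of a simplex with complexes of proper intervals of $P_i$. So it is SCM, and its dimension is at least $m$. The poset $X_\tau$ arises from the strict product of the $S_i$ by applying $\ltimes P_h$ for all $h$ with $\tau_h=\emptyset$. Hence $K(X_\tau)$ has dimension at least $m$, and it is SCM by Proposition \ref{P.strict} and Lemma \ref{L.half}.

\smallskip
\noindent{\sf Claim 2:} If $\emptyset\ne\sigma\in C_\emptyset$, then the subcomplex $D_\sigma=\{\tau\in J_m:\sigma\in C_\tau\}$ is a cone.

Let $x$ be the least element of $\sigma$, and choose $i$ with $\ell(\hz,x_i)=\ell(\hz,x)$. We show that $x_i\in\overline{P_i}$ is a cone point. Let $\tau\in D_\sigma$, and take a chain $\sigma'$ in $X_\tau$ with $\sigma\subseteq\sigma'$ and $|\sigma'|>m$. At most $\ell(\hz,x_i)-1$ elements of $\sigma'$ lie below $x$. If $\tau_i=\emptyset$, we may therefore replace their $i$th coordinates by a strictly increasing sequence in $\oi{\hz}{x_i}$. The result is again a chain in $X_\tau$ of the same size containing $\sigma$.

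So, whether or not $\tau_i$ is empty, we may assume that no element of $\sigma'$ has $i$th coordinate $\hz$. These coordinates are then distinct. Together with $\tau_i$ they form a chain in $\overline{P_i}$ that contains $x_i$ and has more than $m$ elements. It follows that $\tau\cup\{x_i\}\in J_m$ and $\sigma'\subseteq X_{\tau\cup\{x_i\}}$. Thus $\tau\cup\{x_i\}\in D_\sigma$.

\smallskip
Consider the double complex spanned by the pairs $(\sigma,\tau)$ of non-empty faces with $\sigma\in C_\tau$, with the two simplicial boundary maps. If we first take homology with respect to $\tau$, Claim 2 shows that the total homology is $H_\bullet(C_\emptyset)$. The other spectral sequence has
\[
E^1_{p,q}=\bigoplus_{\dim\tau=p}H_q(C_\tau).
\]
By Claim 1, the rows $0<q<m$ vanish and the row $q=0$ is the chain complex of $J_m$. Hence the total homology in each degree $j<m$ is $H_j(J_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.SCM}]
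Assume (a) and (b). We check that all open intervals $\oi xy$ of $\Pi$ are sequentially acyclic. If $x\ne\hz$, this follows from Lemma \ref{L.intervals}(ii), Proposition \ref{P.strict} and Lemma \ref{L.half}. For $\oi\hz\ho$ it follows from (b) and Proposition \ref{P.join}. If $y\neq\ho$, then $[\hz,y]$ is a proper division product of SCM posets. These satisfy (a), and they satisfy (b) by the K\"unneth formula for joins. So Proposition \ref{P.join} applies again.

Conversely, let $\Pi$ be SCM. By Proposition \ref{P.join} it suffices to prove (a). For $p\in P_i\setminus\{\ho\}$, let $\iota(p)\in\Pi$ have $i$th coordinate $p$ and all other coordinates $\hz$. If $p<q<\ho$, then $\oi pq\cong\oi{\iota(p)}{\iota(q)}$ is sequentially acyclic. If $p\in\overline{P_i}$, then $\iota$ maps $\oi p\ho$ into $\oi{\iota(p)}{\ho}$, and the $i$th projection is a left inverse. Both maps preserve the cardinality of chains. Hence $K(\oi p\ho)\sk m$ is a retract of $K(\oi{\iota(p)}{\ho})\sk m$, and $\oi p\ho$ is sequentially acyclic as well. This proves (a).
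\end{proof}

\begin{corollary}\label{C.pure}
Let $P_1,\dots,P_n$ be pure, and let $d=\max_i\dim\Delta(P_i)\ge0$. Then $\Pi$ is SCM if and only if all proper intervals of the factors are Cohen--Macaulay and the join of the $d$-dimensional complexes $\Delta(P_i)$ has no reduced homology below degree $d$.
\end{corollary}

\begin{proof}
The join in the statement is $J_d$. For $m<d$, the complex $J_m$ is $J_d$ or a join of $J_d$ with further complexes. By the K\"unneth formula, (b) for $m=d$ implies (b) for all $m$.
\end{proof}

\begin{example}\label{E.converse}
Let $\overline P$ be the disjoint union of two chains with two elements each. Then $\Delta(P)$ consists of two disjoint edges and is not shellable, while all proper intervals of $P$ are chains.
\begin{enumerate}
\item The join $\Delta(P)*\Delta(P)$ is connected, so $\Delta(P\times_pP)$ is SCM. It is thus a graph whose edges form a connected subgraph, and hence it is shellable.
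\item If $Q$ is a chain of length $2$, then $J_1=\Delta(P)$ is disconnected, and $P\times_pQ$ is not shellable. So the words ``of maximal length'' cannot be removed from Theorem \ref{T.shellable}.
\end{enumerate}
\end{example}

\section{Homology of the order complex of $P\times_pQ$}\label{S.nojumps}

In this section we prove Theorem \ref{T.nojumps}. For an element $y\ne\hz$ of a bounded poset we abbreviate $\widetilde H_i(y)=\widetilde H_i(K(\oi\hz y);A)$. The two lemmas below hold in every bounded poset.

\begin{lemma}\label{L.down}
If $i\ge0$ and $\widetilde H_i(y)\ne0$, then $\widetilde H_{i-1}(x)\neq0$ for some $x\in\oi\hz y$.
\end{lemma}

\begin{proof}
Build $K(\oi\hz y)$ from $\{\emptyset\}$ by adding the vertices along a linear extension. Adding $x$ attaches a cone over $K(\oi\hz x)$. If all groups $\widetilde H_{i-1}(x)$ vanished, the $i$th reduced homology would remain zero at every step.
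\end{proof}

\begin{lemma}\label{L.up}
Let $\ho\gtrdot u_1\gtrdot\dots\gtrdot u_k>\hz$, and let $v_1,\dots,v_k$ be elements different from $\hz,\ho$ with $v_j\ne u_j$. Assume that, for $j<k$, each of $u_j,v_j$ is greater than each of $u_{j+1},v_{j+1}$, and that $v_k$ is greater than all elements of $\oi{\hz}{u_k}$. Then $\widetilde H_i(u_k)$ is a direct summand of $\widetilde H_{i+k}(\ho)$ for all $i\ge-1$.
\end{lemma}

\begin{proof}
We work with augmented chain complexes and list the vertices of a face in increasing order. Joining with the cycle $(u_k-v_k)*\dots*(u_1-v_1)$ is a chain map of degree $k$ from $K(\oi{\hz}{u_k})$ to $K(\oi\hz\ho)$.

Since the $u_j$ form a saturated chain starting at a coatom, every face containing all of them has the form $\sigma\cup\{u_k,\dots,u_1\}$ with $\sigma\in K(\oi{\hz}{u_k})$. Sending this face to $\sigma$, and all other faces to $0$, is a chain map in the opposite direction. It is a left inverse of the first map.
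\end{proof}

\begin{proof}[Proof of Theorem \ref{T.nojumps}]
By associativity we may assume that $\Pi=P\times_pQ$ with $\ell(P),\ell(Q)\ge2$. The complex $\Delta(\Pi)$ is non-empty, so $H_0\ne0$. It remains to show that $\widetilde H_i(\ho)\ne0$ with $i\ge2$ implies $\widetilde H_{i-1}(\ho)\ne0$.

Three applications of Lemma \ref{L.down} give elements
\[
\ho>x^1>x^2>x^3>\hz\qquad\text{with }\widetilde H_{i-j}(x^j)\neq0\text{ for }j=1,2,3.
\]
Write $x^j=(p_j,q_j)$. By symmetry we may assume $q_3\ne\hz$, and then $\hz<q_3<q_2<q_1<\ho$. We distinguish two cases.

Suppose that $\ell(p_3,\ho)\ge3$. Choose $p_3<p'<p''\lessdot\ho$ in $P$ and $q_3\lessdot q'\le q_2$ in $Q$, and set
\[
u_1=(p'',q'),\qquad v_1=(p'',q_1),\qquad u_2=x^3=(p_3,q_3),\qquad v_2=(p',q_3).
\]
By Lemma \ref{L.intervals}(ii), the first coordinate shows that $u_1\lessdot\ho$, and the second shows that $u_2\lessdot u_1$. Both $u_1$ and $v_1$ exceed $u_2$ and $v_2$ strictly in each coordinate, and every element smaller than $u_2$ is smaller than $v_2$. By Lemma \ref{L.up}, the group $\widetilde H_{i-3}(x^3)\ne0$ is a summand of $\widetilde H_{i-1}(\ho)$.

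Suppose that $\ell(p_3,\ho)\le2$. Then $p_2=\hz$, since otherwise $p_3<p_2<p_1<\ho$. Hence $p_3=\hz$ and $\ell(P)=2$. Choose $p\in\overline P$, which is both an atom and a coatom, and set
\[
u_1=(p,q_2),\qquad v_1=x^2=(\hz,q_2).
\]
Then $u_1\lessdot\ho$, and both $\oi{\hz}{u_1}$ and $\oi{\hz}{v_1}$ equal $\{(\hz,q):\hz<q<q_2\}$. By Lemma \ref{L.up}, the group $\widetilde H_{i-2}(u_1)=\widetilde H_{i-2}(x^2)\ne0$ is a summand of $\widetilde H_{i-1}(\ho)$.
\end{proof}

\section{Homology of the order complex of $P(a_1,\dots,a_n)$}\label{S.chains}

In this section we prove Theorem \ref{T.homology}. As in \cite{BMVW}, we count falling chains. Let $a=(a_1,\dots,a_n)$ with all $a_i\ge1$, and let $\mathbf 1_I$ be the characteristic vector of $I\subseteq[n]$. The only unit step from $y\in P(a)$ is $y^-=y-\mathbf 1_{\supp y}$. Put $|y|=\sum_iy_i$, and label the cover $y\gtrdot z$ by
\[
\lambda(y\gtrdot z)=\begin{cases}-|y|&\text{if }z=y^-,\\ \phantom{-}|y|&\text{otherwise.}\end{cases}
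\]
The labels along $y\gtrdot z\gtrdot w$ increase if $z=y^-$, and decrease otherwise. So \eqref{Eq.rising} is the only rising chain of an interval, and (L2) is clear. Thus $\lambda$ is a dual EL-labeling by integers.

By \cite[Thm.~5.9]{BW96}, the group $\widetilde H_{r-1}(\Delta(P(a));\ZZ)$ is free, and its rank is the number of \emph{falling chains} with $r$ inner elements, that is, of chains
\begin{equation}\label{Eq.falling}
a=x^0\gtrdot x^1\gtrdot\dots\gtrdot x^r\gtrdot0\qquad\text{with }x^j\ne(x^{j-1})^-\text{ for }1\le j\le r.
\end{equation}

\begin{lemma}\label{L.falling}
For $r\ge1$, the chains \eqref{Eq.falling} are in bijection with the choices of sets $[n]=I_0\supseteq I_1\supseteq\dots\supseteq I_r$ and vectors $e^1,\dots,e^r\in\NN^n$ such that:
\begin{enumerate}
\item[(i)] for every $j$, we have $e^j\neq0$ and $\supp e^j\subseteq I_{j-1}$;
\item[(ii)] for every $j$, there is $i\in I_j$ with $e^j_i=0$;
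\item[(iii)] $a=\mathbf 1_{[n]}+\sum_{j=1}^r(\mathbf 1_{I_j}+e^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_j=\supp x^j$ and $e^j=(x^{j-1})^--x^j$. The condition $x^j\ne(x^{j-1})^-$ means $e^j\ne0$. By Lemma \ref{L.intervals}, the relation $x^j\lessdot x^{j-1}$ is condition (ii), and $x^r\gtrdot0$ means $x^r=\mathbf 1_{I_r}$. The chain is recovered from $x^{j-1}=x^j+e^j+\mathbf 1_{I_{j-1}}$, and (iii) says that $x^0=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.homology}]
For fixed sets $I_j$, the generating function of the vectors $e^j$ that satisfy conditions (i) and (ii) of Lemma \ref{L.falling} is
\[
\frac{1-u_{I_j}}{\prod_{i\in I_{j-1}}(1-u_i)}-1.
\]
Together with condition (iii), this proves part (i).

Part (ii) holds in degree $0$, since $a_{n-1}\ge2$ and $W\ge4$. So let $r\ge2$. We have to show that a chain \eqref{Eq.falling} exists if and only if
\begin{equation}\label{Eq.range}
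a_{n-1}\ge r+1\qquad\text{and}\qquad W\ge3r+1.
\end{equation}
Encode the sets $I_j$ by the numbers $r_i=\max\{j:i\in I_j\}\in\{0,\dots,r\}$. The conditions of Lemma \ref{L.falling} become:
\begin{itemize}
\item[(A)] for every $i$, we have $a_i=1+r_i+\sum_je^j_i$, and $e_i^j=0$ for $j>r_i+1$;
\item[(B)] for every $j\in[r]$, there is $i$ with $e^j_i>0$;
\item[(C)] for every $j\in[r]$, there is $i$ with $r_i\ge j$ and $e^j_i=0$.
\end{itemize}

Assume that such numbers exist. For every $j$ choose an index $\phi(j)$ as in (B). Let $L_i=|\phi^{-1}(i)|$, and let $m_i$ be the largest element of $\phi^{-1}(i)$, or $0$ if there is none. By (A), we have $a_i\ge m_i+L_i$. Let $p=\phi(r)$, and let $q$ be an index as in (C) for $j=r$. Then $p\ne q$ and
\[
a_p\ge r+L_p\ge r+1,\qquad a_q\ge r+1+L_q.
\]
This gives the first inequality in \eqref{Eq.range}. List the other indices as $i_1,\dots,i_{n-2}$ with $m_{i_1}\le\dots\le m_{i_{n-2}}$, and put $N_k=L_{i_1}+\dots+L_{i_k}$, with $N_0=0$. Then $N_k\le m_{i_k}$, so $a_{i_k}\ge2N_k-N_{k-1}$. By induction, $N_{n-2}\le\sum_k2^{k-n+1}a_{i_k}$. Since $L_p+L_q+N_{n-2}=r$, we obtain
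\[
3r+1\le a_q+a_p+\sum_{k=1}^{n-2}2^{k-n+1}a_{i_k}\le W,
\]
where the last step is the rearrangement inequality.

Conversely, assume \eqref{Eq.range}. Put $b_0=0$ and $b_k=\lfloor(a_k+b_{k-1})/2\rfloor$ for $1\le k\le n-2$. By induction,
\[
b_k=\Big\lfloor\sum_{i\le k}2^{i-k-1}a_i\Big\rfloor\qquad\text{and}\qquad\max\{1,b_{k-1}\}\le b_k\le a_k\qquad(k\ge1).
\]
In particular, $a_n+a_{n-1}+b_{n-2}=\lfloor W\rfloor\ge3r+1$. Let $c_k=\min\{b_k,r-1\}$. For $1\le k\le n-2$ we set $r_k=c_k-1\ge0$. Since
\[
a_k-c_k\ge a_k-b_k\ge b_k-b_{k-1}\ge c_k-c_{k-1},
\]
we can choose numbers $e_k^j$ with sum $a_k-c_k$ that vanish for $j>c_k$ and are positive for $c_{k-1}<j\le c_k$. Then (A) holds for these indices, and (B) holds for all $j\le c_{n-2}$.

Now set $r_{n-1}=r-1$ and $r_n=r$, and put $\alpha=a_{n-1}-r\ge1$ and $\beta=a_n-r-1\ge0$. We have $\alpha+\beta\ge\max\{1,r-b_{n-2}\}=r-c_{n-2}$. Let $Y$ consist of the largest $\min\{\beta,r-1\}$ elements of $[r-1]$, and let $X=\{c_{n-2}+1,\dots,r\}\setminus Y$. Then
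\[
|X|=\max\{1,\ r-c_{n-2}-\beta\}\le\alpha,\qquad|Y|\le\beta,
\]
and $Y\neq\emptyset$ if $\beta>0$, because $r\ge2$. So we can choose numbers $e^j_{n-1}$ with sum $\alpha$ that are positive exactly for $j\in X$, and numbers $e^j_n$ with sum $\beta$ that are positive exactly for $j\in Y$. Conditions (A) and (B) now hold. Condition (C) holds with $i=n-1$ if $j\in Y$, and with $i=n$ otherwise.
\end{proof}

As a consequence, the classification of the contractible cases in \cite[Cor.~3.6]{BMVW} extends to any number of variables.

\begin{corollary}
Let $n\ge2$ and $a_1,\dots,a_n\ge2$. Then $\Delta(P(a_1,\dots,a_n))$ is contractible if and only if $n=2$ and $a_1=a_2=3$.
\end{corollary}

\begin{proof}
If $a_i=2$ for some $i$, then $a\gtrdot\mathbf 1_{\{i\}}\gtrdot0$ is falling, so $\widetilde H_0\ne0$. If all $a_i\ge3$ and $a\ne(3,3)$, then $W\ge7$, so $H_1\ne0$ by Theorem \ref{T.homology}. Finally, $\Delta(P(3,3))$ is a tree \cite[Cor.~3.6]{BMVW}.
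\end{proof}

\end{document}
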